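# The unification type of every system of equations over a finite distributive p-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the unification type of every finite system of equations, with coefficients in an arbitrary finite algebra, in every non-Boolean variety of pseudocomplemented distributive lattices. This includes unification with free constants. A solvable system is either nullary or has a computable finite minimal complete set of unifiers. The result is new even without coefficients: a seven-point example shows that the classification stated by Cabrer fails in every variety properly containing the Stone algebras. With the dual poset as input and no coefficients, nullarity is first-order definable in each proper subvariety and NP-complete in the whole variety.

## 1. Introduction

A *p-algebra* is a pseudocomplemented bounded distributive lattice. The nontrivial varieties of p-algebras are locally finite and form a chain
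$$\mathfrak B_0\subset\mathfrak B_1\subset\dots\subset\mathfrak B_\omega,$$
beginning with Boolean algebras and Stone algebras [8]. Boolean unification is classically unitary, so we fix $1\le n\le\omega$.

Let $C\in\mathfrak B_n$ be finite and nontrivial. For a finite tuple $\bar x$ of variables, let $C[\bar x]$ be the algebra obtained by freely adjoining $\bar x$ to $C$ in $\mathfrak B_n$. A *system* is a finite set $E$ of equations between elements of $C[\bar x]$. A *unifier* of $E$ is a homomorphism $\sigma:C[\bar x]\to C[\bar y]$ that fixes $C$ and makes the equations true. Write $\sigma'\preceq\sigma$ if $\sigma'=\theta\sigma$ for some homomorphism $\theta$ fixing $C$. Taking $C=\mathbf 2$ gives *elementary* unification. Taking $C$ free gives unification with free constants.

A *minimal complete set* is a $\preceq$-antichain of unifiers that contains an upper bound for each unifier. The *type* of a solvable system is the cardinality of such a set. If there is no such set, the system is *nullary*. The members of a minimal complete set are maximal, so passing to a cofinal class of unifiers does not change the type.

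### Previous results

Ghilardi [6] showed that bounded distributive lattices and $\mathfrak B_\omega$ have nullary problems. Bova and Cabrer [2] gave first-order classifications of the elementary problems for distributive lattices, Kleene algebras and De Morgan algebras.

The strongest results on types that I know for p-algebras are those of Cabrer [3]. He proved that every $\mathfrak B_n$ with $n\ge1$ has nullary problems, and he classified the elementary problems of $\mathfrak B_1$. For $2\le n\le\omega$ he gave a sufficient condition for an elementary problem to have finite type, and stated that all other solvable elementary problems are nullary [3, Theorems 7.5 and 8.8].

Related work concerns other questions. Beazer [1] studied solvability of equations over p-algebras. Sofronie-Stokkermans [10] gave a decision procedure for unifiability with constants in distributive lattices. Carai and Moraschini [4] described the finite subalgebras of free p-algebras. I know of no earlier classification by type for p-algebras with constants.

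### What is new

1. **Theorem A** gives the type of every system, for every $1\le n\le\omega$ and every finite coefficient algebra. No system has an infinite minimal complete set. The type is computable, and so is a minimal complete set when one exists.
2. **Proposition C** shows that the nullarity assertions of [3, Theorems 7.5 and 8.8] are false for every $2\le n\le\omega$. Thus Theorem A corrects that classification as well as extending it.
3. **Theorem B** gives the complexity of the classification. For $\mathfrak B_\omega$, no polynomial-time criterion on the dual poset exists unless P = NP.

## 2. The results

### Duality

For a point $z$ of a finite poset, let $\mu(z)$ be the set of minimal points below $z$. Let $\mathcal P_n$ be the category of finite posets in which $|\mu(z)|\le n$ for all $z$. Its *morphisms* are the monotone maps $\phi$ with $\mu(\phi z)=\phi(\mu z)$.

We use Priestley's duality [9], in the form recalled in [3, §2]: taking down-sets and inverse images is a dual equivalence between $\mathcal P_n$ and the finite members of $\mathfrak B_n$.

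Throughout, $\pi:X\to P$ is the dual of $C\to C[\bar x]/E$, and $M=\min P$.

### Sections

We first describe the main notion in the elementary case, where $P$ is a point. Let $K$ be a nonempty subset of $\min X$. A *section* on $K$ assigns to each nonempty $T\subseteq K$ with $|T|\le n$ a point $\gamma_T\in X$ with $\mu(\gamma_T)=T$, monotonically in $T$.

In general, points must be replaced by maps. For nonempty $V\subseteq\min X$, let $\Phi(V)$ be the set of monotone maps
$$\delta:\{c\in P:\mu(c)=\pi(V)\}\to X\quad\text{with}\quad \pi\delta(c)=c,\quad \mu\delta(c)=V,$$
ordered pointwise. The domain may be empty.

For $\delta\in\Phi(V)$ and $\delta'\in\Phi(V')$, write $\delta\sqsubseteq\delta'$ if $\delta(c)\le\delta'(c')$ whenever $c\le c'$ lie in the respective domains. When $V=V'$, this is the order $\le$. We never use transitivity of $\sqsubseteq$, only the implication
$$\delta_0\le\delta\sqsubseteq\delta'\le\delta_1\ \Longrightarrow\ \delta_0\sqsubseteq\delta_1.\tag{1}$$

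A *germ at* $v\in\min X$ is a minimal element of $\Phi(\{v\})$. It sends $\pi(v)$ to $v$, since otherwise that value could be lowered to $v$. Let $W$ be the finite set of all germs.

A *labelled set* is a finite set $I$ with a map $\lambda:I\to W$ such that $i\mapsto\pi(v_i)$ maps $I$ onto $M$, where $\lambda(i)$ is a germ at $v_i$. A subset of $I$, or of $W$ with its identity labelling, is *covering* if it still maps onto $M$. A *face* of $I$ is a nonempty subset $S$ with $|S|\le n$. Put $\Phi_S=\Phi(\{v_i:i\in S\})$.

A **section** on $I$ is a family $\gamma=(\gamma_S)$, indexed by the faces, such that
$$\gamma_S\in\Phi_S,\qquad \gamma_R\sqsubseteq\gamma_S\ \text{ for }R\subseteq S,\qquad \lambda(i)\le\gamma_{\{i\}}.$$
The sections on $I$ form a poset $\Gamma(I)$ under the componentwise order. A label-preserving map $h:J\to I$ gives a pullback $h^*:\Gamma(I)\to\Gamma(J)$, defined by $(h^*\gamma)_S=\gamma_{hS}$. For an inclusion we write $\gamma|J$.

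Let $\mathcal S$ be the finite set of all sections on covering subsets of $W$. For $\sigma\in\Gamma(K)$ and $\tau\in\Gamma(K')$ in $\mathcal S$, put
$$\sigma\trianglelefteq\tau\iff K\subseteq K'\text{ and }\sigma\le\tau|K.$$
In the elementary case $W=\min X$, $\Phi_T=\{x:\mu(x)=T\}$, and $\sqsubseteq$ is the order of $X$.

**Definition.** For $\tau\in\Gamma(I)$, put
$${\downarrow}\tau=\{\gamma\in\Gamma(I):\gamma\le\tau\},\qquad F_T(\tau)=\{\gamma_T:\gamma\in{\downarrow}\tau\}.$$
Call $\tau$ **tame** if each $F_T(\tau)$ is a lattice in its induced order and ${\downarrow}\tau$ is closed under meets in $\prod_TF_T(\tau)$.

**Definition.** Let $2\le n<\omega$. For a section $\gamma$ and a face $T$, put
$$U_T(\gamma)=\{\delta\in\Phi_T:\gamma_R\sqsubseteq\delta\text{ for all faces }R\subseteq T\text{ with }|R|<n\}.$$
This is an up-set of $\Phi_T$ containing $\gamma_T$. Call $\gamma$ **capped** if each $U_T(\gamma)$ has a greatest element $\gamma_T^+$ and these elements form a section $\gamma^+$.

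**Theorem A.** *The system $E$ is solvable if and only if $\mathcal S\neq\emptyset$. A solvable system has the type shown below if the corresponding condition holds, and is nullary otherwise.*

| Variety | Condition | Type |
|---|---|---|
| $\mathfrak B_1$ | every member of $\mathcal S$ is tame | $1$ |
| $\mathfrak B_n$, $2\le n<\omega$ | every member of $\mathcal S$ is tame and capped | $\lvert\max(\mathcal S,\trianglelefteq)\rvert$ |
| $\mathfrak B_\omega$ | every member of $\mathcal S$ is tame | $\lvert\max(\mathcal S,\trianglelefteq)\rvert$ |

*The type, and a minimal complete set when one exists, are computable from $n$, $C$ and $E$.*

**Theorem B.** *Take the dual poset $X$, together with $\pi$, as the input.*

1. *For fixed finite $n$ and fixed $C$, nullarity is first-order definable, and hence decidable in polynomial time.*
2. *For $n=\omega$ and $C=\mathbf 2$, nullarity is NP-complete.*

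### A counterexample to the earlier classification

In this subsection $C=\mathbf 2$. A poset satisfies $(*_n)$ if any $x,y$ with $|\mu x\cup\mu y|\le n$ have a join, and $\mu(x\vee y)=\mu x\cup\mu y$. The nonempty members of $\mathcal P_n$ satisfying $(*_n)$ are the duals of the finite projective algebras [12]. By [6], the type can be computed using morphisms from these posets to $X$ as the unifiers.

The poset $X$ is *connected* in the sense of [3] if any $x,y$ have an upper bound $z$ with $\mu z=\mu x\cup\mu y$. A connected member of $\mathcal P_n$ is also $n$-connected in the sense of [3, §6]. Theorems 7.5 and 8.8 of [3] therefore assert that a connected $X\in\mathcal P_n$ failing $(*_n)$ is nullary.

**Proposition C.** *There is a connected seven-point poset that, for every $2\le n\le\omega$, fails $(*_n)$ and has type $1$.*

*Proof.* Let $D$ be the four-element Boolean lattice $v<a_1,a_2<a$. Let $X=D\cup\{v',y,y'\}$, with the order generated by that of $D$ and by
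$$a_1,a_2,v'<y<y',\qquad a<y'.$$
The upper bounds $a$, $v'$ and $y'$ show that $X$ is connected. It fails $(*_n)$ because $a_1,a_2$ have two minimal upper bounds, $a$ and $y$.

Let $Z=(D\times\{0<1\})\cup\{v'\}$, with $v'<(d,1)$ for all $d\in D$. This poset satisfies $(*_n)$. Define a morphism $u:Z\to X$ by
$$u(v')=v',\qquad u(d,0)=d,\qquad u(a,1)=y',\qquad u(d,1)=y\ \ (d\ne a).$$

Let $u':Z'\to X$ be any unifier. If $u'(z)=y$, let $\hat z$ be the join of all $z_0\le z$ with $u'(z_0)\in D$. By $(*_n)$, this join exists and $u'(\hat z)\in D$. Also $u'(\hat z)\le y$, so $u'(\hat z)\ne a$. Define
$$\phi(z)=\begin{cases}(u'z,0)&\text{if }u'z\in D,\\ v'&\text{if }u'z=v',\\ (u'\hat z,1)&\text{if }u'z=y,\\ (a,1)&\text{if }u'z=y'.\end{cases}$$
The definition of $\hat z$ makes $\phi$ monotone. It commutes with $\mu$, and $u\phi=u'$. So $u$ is a most general unifier. ∎

The gap is in [3, Lemmas 7.4 and 8.7]. Their case distinctions omit the possibility that a join is obstructed only by an upper bound with a larger $\mu$-set, such as $y$ above.

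Since $u$ is onto, the algebra dual to $X$ embeds in a free algebra. So replacing connected subsets by images of unifiers would not repair the statement.

## 3. A normal form for unifiers

We return to arbitrary $C$.

**Lemma 1.** *Let $\tau\in\Gamma(I)$, and let $I'\subseteq I$ be covering.*

*(a) Let $\mathcal D$ be a family of faces closed under nonempty subsets. Suppose the elements $\gamma_S\le\tau_S$, for $S\in\mathcal D$, satisfy the section conditions within $\mathcal D$. Putting $\gamma_S=\tau_S$ outside $\mathcal D$ gives a section.*

*(b) Replacing each $\tau_{\{i\}}$ by $\lambda(i)$ gives a section $\tau^\circ\le\tau$.*

*(c) Restriction maps ${\downarrow}\tau$ onto ${\downarrow}(\tau|I')$. Hence $F_T(\tau|I')=F_T(\tau)$ for faces $T\subseteq I'$.*

*(d) If $\tau$ is tame, so is every section $\sigma\le\tau|I'$.*

*Proof.* Part (a) follows from (1), and (b) and (c) follow from (a). By (c), it suffices to prove (d) for $I'=I$. If $\gamma\le\tau$ and $\gamma_T\le\sigma_T$, then $(\gamma\wedge\sigma)_T=\gamma_T$. So $F_T(\sigma)$ is the principal ideal of $\sigma_T$ in $F_T(\tau)$, and (d) follows. ∎

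Let $I$ be a finite set with a surjection onto $M$. Let $P[I]$ consist of the pairs $(c,S)$ in which $c\in P$ and $S\subseteq I$ has size at most $n$ and image $\mu(c)$. Order it componentwise.

For a finite lattice $L$, call $P[I]\times L$ a *standard poset*. Its minimal points are the triples $(m,\{i\},0)$, where $m$ is the image of $i$. We identify them with the elements of $I$, so that $\mu(c,S,l)=S$. It follows that the morphisms over $P$ from any $\zeta:Z\to P$ in $\mathcal P_n$ to $P[I]\times L$ are exactly the maps
$$z\mapsto(\zeta z,\ h(\mu z),\ Hz),\tag{2}$$
where $h:\min Z\to I$ is a map over $M$, and $H:Z\to L$ is monotone and zero on $\min Z$.

**Lemma 2.** *Up to mutual instantiation, the unifiers of $E$ correspond to the morphisms over $P$ from standard posets to $X$, preordered by factorization. The correspondence is effective.*

*Proof.* Let $D_k$ be the subposet of $P[M\times 2^k]\times2^k$ consisting of the $(c,S,a)$ such that $a'\le a$ for all $(m,a')\in S$. Its minimal points are the triples $(m,\{(m,a)\},a)$. Those below $(c,S,a)$ correspond to the elements of $S$.

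Given $\zeta:Z\to P$ in $\mathcal P_n$ and a monotone $e:Z\to2^k$, there is exactly one morphism $Z\to D_k$ over $P$ with third coordinate $e$, namely
$$z\mapsto\bigl(\zeta z,\ \{(\zeta z',ez'):z'\in\mu z\},\ ez\bigr).\tag{3}$$
Monotone maps $Z\to 2^k$ correspond naturally to $k$-tuples of down-sets. Hence $D_k$ is the dual of the finite algebra $C[y_1,\dots,y_k]$. (For $C=\mathbf2$ this is the known description of free p-algebras; see [5, 11].) The unifiers are therefore the morphisms $D_k\to X$ over $P$.

If $r$ is a retraction, then $u$ and $ur$ factor through each other. So it suffices to prove the following two claims, over $P$.

*Each $D_k$ is a retract of a standard poset.* The retraction from $P[M\times2^k]\times2^k$ replaces $a$ by its join with all second coordinates of members of $S$. A right inverse changes the third coordinate of each minimal point to $0$ and fixes all other points.

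*Each standard poset $Z=P[I]\times L$ is a retract of some $D_k$.* Choose an order embedding $e:Z\to2^k$. Then (3) gives a morphism $s:Z\to D_k$ that is an order embedding. Since $I\to M$ is onto, there is $h:\min D_k\to I$ over $M$ with $hs(i)=i$ for all $i\in I$. Put
$$H(d)=\bigvee\{l:s(c,S,l)\le d\text{ for some }(c,S)\}.$$
This map is monotone and zero on minimal points. Formula (2) now gives a left inverse of $s$. ∎

A **normal unifier** is a monotone map $f:L\to\Gamma(I)$ with $f(0)=f(0)^\circ$, where $L$ is a finite lattice and $I$ is a labelled set. It represents the morphism
$$P[I]\times L\to X,\qquad(c,S,l)\mapsto f(l)_S(c).$$

**Lemma 3.** *Normal unifiers are cofinal. For normal unifiers $f:L\to\Gamma(I)$ and $g:L'\to\Gamma(J)$, we have $f\preceq g$ if and only if there are a label-preserving $h:I\to J$ and a monotone $H:P[I]\times L\to L'$ such that*
$$f(l)_S(c)=g(H(c,S,l))_{hS}(c).\tag{4}$$

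*Proof.* Let $u:P[I]\times L\to X$ be a morphism over $P$. Label each $i$ with a germ below $u(\cdot,\{i\},0)$, and put $f(l)_S=u(\cdot,S,l)$. Adjoin a new bottom to $L$ and send it to $f(0)^\circ$. The result is a normal unifier. The morphism $u$ factors through it: move the third coordinate of each minimal point to the new bottom, and fix all other points.

By (2), a factorization of $f$ through $g$ gives $h$ and $H$ satisfying (4). Taking $S=\{i\}$ and $l=0$ shows that $v_{hi}=v_i$ and $\lambda(hi)=g(0)_{\{hi\}}\le\lambda(i)$. Germs are minimal, so $h$ preserves labels.

Conversely, suppose (4) holds. Reset $H$ to $0$ on minimal points. This preserves monotonicity. It also preserves (4), since at the minimal point $i$ both sides are then $v_i$. Now apply (2). ∎

We call such an $h$ a *vertex map* for $f\preceq g$. Vertex maps compose, because they are restrictions of morphisms to minimal points. By (4),
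$$h^*g(0)\le f(l)\le h^*g(1)\qquad(l\in L).\tag{5}$$

## 4. Constructing general unifiers

If $\tau\in\Gamma(J)$ is tame, then ${\downarrow}\tau$ is a finite lattice. By Lemma 1(b), the inclusion
$$e_\tau:{\downarrow}\tau\to\Gamma(J)$$
is a normal unifier.

**Lemma 4.** *Let $\tau\in\Gamma(J)$ be tame and let $f:L\to\Gamma(I)$ be normal. Then $f\preceq e_\tau$ if and only if $f(1)\le h^*\tau$ for some label-preserving $h:I\to J$.*

*Proof.* Necessity is (5). For sufficiency, given a face $S$ of $I$ and $l\in L$, define
$$d^{S,l}_T=\begin{cases}f(l)_{S\cap h^{-1}T}&\text{if }T\subseteq hS,\\ \tau_T&\text{otherwise.}\end{cases}$$
By Lemma 1(a), $d^{S,l}\in{\downarrow}\tau$. Put
$$H(c,S,l)=\bigwedge\{d^{S',l}:S'\text{ is a face containing }S\}.$$
This map is monotone. For $S'\supseteq S$ we have
$$d^{S',l}_{hS}=f(l)_{S'\cap h^{-1}(hS)}\ge f(l)_S,$$
with equality when $S'=S$. Meets in ${\downarrow}\tau$ are componentwise, so $H(c,S,l)_{hS}=f(l)_S$. This is (4). ∎

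A *transversal* of a labelled set $I$ is a map $\rho:\lambda(I)\to I$ with $\lambda\rho=\mathrm{id}$. If $t\in\Gamma(I)$, then $\rho^*t\in\mathcal S$.

**Lemma 5.**

*(a) Let $n=\omega$ and $t\in\Gamma(I)$. Then $t\le\lambda^*\tau$ for some $\tau\in\Gamma(\lambda I)$.*

*(b) Let $2\le n<\omega$ and $t\in\Gamma(I)$. Suppose $\rho^*t$ is capped for every transversal $\rho$. Then $\tau=(\rho^*t)^+$ does not depend on $\rho$, and $t\le\lambda^*\tau$.*

*(c) Let $2\le n<\omega$, and let $\gamma\in\Gamma(K)$ belong to $\mathcal S$. There is a section $\hat\gamma$ on a labelled set $I$ with $\lambda I=K$ that has the following property: if $\hat\gamma\le\lambda^*\tau$ for some $\tau\in\Gamma(K)$, then $\gamma$ is capped.*

*Proof.* (a) Take $\tau_T=t_{\lambda^{-1}T}$.

(b) It suffices to compare transversals $\rho,\rho'$ that differ at one label. Put $\gamma=\rho^*t$ and $\gamma'=\rho'^*t$. If $|R|<n$, then $\rho R\cup\rho'R$ is a face. The component of $t$ at this face is a common upper bound of $\gamma_R$ and $\gamma'_R$ in $\Phi_R$. Hence $\gamma'_R\le\gamma_R^+$.

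For every face $T\supseteq R$ we therefore have $\gamma'_R\le\gamma_R^+\sqsubseteq\gamma_T^+$. Thus $\gamma_T^+\in U_T(\gamma')$ for all $T$, and so $\gamma^+\le\gamma'^+$. Symmetry gives equality.

Given a face $S$ of $I$, choose $\rho$ with $\rho(\lambda S)\subseteq S$. Then $t_S\ge(\rho^*t)_{\lambda S}$. So $t_S\in U_{\lambda S}(\rho^*t)$, and $t_S\le\tau_{\lambda S}$.

(c) Let $I=K\times\{1,\dots,N\}$ with $N$ large. For $|S|<n$, put $\hat\gamma_S=\gamma_{\lambda S}$. For each face $T$ of $K$, assign values in $U_T(\gamma)$ to the $n$-element sets with label set $T$, using every element of $U_T(\gamma)$. By the definition of $U_T$, this gives a section.

If $\hat\gamma\le\lambda^*\tau$, then $\tau_T$ is an upper bound of the nonempty up-set $U_T(\gamma)$. It is therefore its greatest element, and $\gamma^+=\tau$ is a section. ∎

## 5. The structure of maximal unifiers

Throughout this section, $f:L\to\Gamma(I)$ is a maximal normal unifier, chosen with $|I|$ least in its equivalence class. Put $b=f(0)$ and $t=f(1)$.

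**Proposition 6.** *The section $t$ is tame. If $n\ge2$, then $t\le\lambda^*\tau$ for some $\tau\in\Gamma(\lambda I)$.*

We begin with the usual argument for cores of finite structures [7]. Let $h$ be a vertex map for $f\preceq f$. Then $f$ is equivalent to its restriction to $h(I)$, so $h$ is a permutation. Its inverse is a power of $h$, and hence is also a vertex map for $f\preceq f$.

**Lemma 7.** *Let $J\supseteq I$ be a labelled set, and let $p:J\to I$ preserve labels and fix $I$ pointwise. Let $g:L'\to\Gamma(J)$ be normal, where $L$ is a subposet of $L'$. Suppose that*
$$g(l)_R=f(l)_{pR}\quad\text{whenever }l\in L\text{ and }|R\setminus I|\le1.$$
*Then $g\preceq f$ with vertex map $p$. In particular, all values of $g$ lie between $p^*b$ and $p^*t$.*

*Proof.* The inclusion $I\to J$ is a vertex map for $f\preceq g$, with $H(c,S,l)=l$. For $a\in J\setminus I$, the same holds for the map $j_a$ that sends $p(a)$ to $a$ and fixes the rest of $I$.

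By maximality, $g\preceq f$ with some vertex map $h$. After composing with the inverse of the permutation $h|I$, we may assume that $h$ fixes $I$ pointwise. Then $hj_a$ is a permutation of $I$ fixing every point other than $p(a)$. It must also fix $p(a)$, so $h(a)=p(a)$. The last assertion is (5). ∎

We will use the following consequence.

**(†)** *Let $p:J\to I$ be as in Lemma 7. Let $Q$ be a finite poset that becomes a lattice when a new top and bottom are adjoined. For every monotone $q:Q\to[p^*b,p^*t]$ there is a monotone $H:P[J]\times Q\to L$ such that*
$$q(x)_R(c)=f(H(c,R,x))_{pR}(c).$$

To see this, let $L'$ be the disjoint union of $L$ and $Q$ with a new bottom and top. Define $g$ to be $p^*f$ on $L$, to be $q$ on $Q$, and to be $p^*b$ and $p^*t$ at the new bounds. Then apply Lemma 7.

For a monotone $\eta:P[I]\to L$, define
$$f\langle\eta\rangle_S(c)=f(\eta(c,S))_S(c).$$
This is a section in $[b,t]$, and it depends monotonically on $\eta$.

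*Proof of Proposition 6.*

**Step 1: ${\downarrow}t=[b,t]$.** Let $\gamma\le t$. We prove $b_S\le\gamma_S$ by induction on $|S|$. For singletons, $b_{\{i\}}=\lambda(i)\le\gamma_{\{i\}}$.

Let $|S|\ge2$. Form $J=I\sqcup A$, where $p$ maps the new set $A$ bijectively onto $S$. For $l\in L$ define
$$g(l)_R=\begin{cases}f(l)_{pR}&\text{if }A\not\subseteq R,\\ \gamma_S&\text{if }R=A\text{ and }l=0,\\ t_{pR}&\text{otherwise.}\end{cases}$$
All components lie below those of $p^*t$. So the only section conditions that need checking are those for $l=0$ and $R\subsetneq A$. By induction, $b_{pR}\le\gamma_{pR}\sqsubseteq\gamma_S$, so they hold.

The map $g$ is monotone. Since $|A|\ge2$, it is normal and Lemma 7 applies. Hence $b_S\le g(0)_A=\gamma_S$.

**Step 2: $[b,t]$ is a lattice.** This is a variant of the pigeonhole argument in [6], also used in [2, 3]. The poset $[b,t]$ is finite and bounded. So it suffices to show that whenever $\alpha_1,\alpha_2\le\gamma_1,\gamma_2$ in it, some section lies between the two pairs.

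Let $N$ exceed the number of maps $P[I]\to L$. Let $Q$ have points $x_i,y_j,z_{ij}$ for $1\le i,j\le N$, with only the relations $x_i,y_j<z_{ij}$. Adjoining bounds makes $Q$ a lattice. Put
$$q(x_i)=\alpha_1,\quad q(y_j)=\alpha_2,\quad q(z_{ii})=\gamma_1,\quad q(z_{ij})=\gamma_2\ \ (i\ne j).$$
By (†) with $J=I$, there are monotone maps $\eta_x:P[I]\to L$, depending monotonically on $x\in Q$, with $f\langle\eta_x\rangle=q(x)$.

Choose $i\ne j$ with $\eta_{x_i}=\eta_{x_j}$. The pointwise join $\eta=\eta_{x_i}\vee\eta_{y_i}$ lies below both $\eta_{z_{ii}}$ and $\eta_{z_{ji}}$. Therefore
$$\alpha_1,\alpha_2\le f\langle\eta\rangle\le\gamma_1,\gamma_2.$$

**Step 3: meets are componentwise.** Let $\gamma^1,\gamma^2\le t$, let $T$ be a face, and let $\delta\in F_T(t)$ satisfy $\delta\le\gamma^1_T,\gamma^2_T$. We find a section $\gamma\le\gamma^1,\gamma^2$ with $\gamma_T=\delta$.

For $k=1,2$ put
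$$\beta^k_R=\begin{cases}\gamma^k_R&\text{if }R\supsetneq T,\\ \delta&\text{if }R=T,\\ b_R&\text{otherwise.}\end{cases}$$
By Step 1 and (1), $\beta^k$ is a section and $b\le\beta^k\le\gamma^k$. The sections $\beta^1$ and $\beta^2$ agree on all subfaces of $T$.

Let $J$ consist of two copies of $I$ glued along $T$. Write $j_1,j_2:I\to J$ for the two embeddings, regarding $j_1$ as the inclusion, and write $p:J\to I$ for the projection. By Lemma 1(a), there is a section $\epsilon\in[p^*b,p^*t]$ with $j_k^*\epsilon=\beta^k$ for $k=1,2$.

Apply (†) to a one-point poset with value $\epsilon$. This gives a monotone $H:P[J]\to L$. Put $\eta_k(c,R)=H(c,j_kR)$. Then $f\langle\eta_k\rangle=\beta^k$, and $\eta_1(c,T)=\eta_2(c,T)$ for all $(c,T)\in P[I]$. So $\gamma=f\langle\eta_1\wedge\eta_2\rangle$ is as required.

Let $\gamma^1\wedge\gamma^2$ be the meet given by Step 2. We have shown that $\delta\le(\gamma^1\wedge\gamma^2)_T$. Hence $(\gamma^1\wedge\gamma^2)_T$ is the greatest lower bound of $\gamma^1_T$ and $\gamma^2_T$ in $F_T(t)$. Since $F_T(t)$ is finite with top $t_T$, it is a lattice. Thus $t$ is tame.

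**Step 4: the second assertion.** For $n=\omega$ this is Lemma 5(a). Let $2\le n<\omega$, let $S$ be a face, and let $\delta\in U_S(t)$. Form $J=I\sqcup A$, where $|A|=n$ and $p(A)=S$. Put
$$g(l)_A=\delta,\qquad g(l)_R=f(l)_{pR}\ \ (R\ne A).$$
No face properly contains $A$. For $R\subsetneq A$ we have $|pR|<n$, so $f(l)_{pR}\le t_{pR}\sqsubseteq\delta$. Hence $g$ is a normal unifier, and Lemma 7 gives $\delta\le t_S$.

Thus $t_S$ is the greatest element of $U_S(t)$ for every $S$. For a transversal $\rho$ we have $U_T(\rho^*t)=U_{\rho T}(t)$. So $\rho^*t$ is capped, with $(\rho^*t)^+=\rho^*t$. Lemma 5(b) finishes the proof. ∎

## 6. Proof of Theorem A

**Solvability.** Each section $\gamma$ gives a normal unifier $f_\gamma$ on the two-element chain, with values $\gamma^\circ\le\gamma$. Conversely, a normal unifier $f$ gives a member $\rho^*f(1)$ of $\mathcal S$.

**Necessity of the conditions.** Suppose a minimal complete set exists, of any cardinality. Then every unifier lies below a maximal one. By (5) and Proposition 6, every section $\gamma$ satisfies $\gamma\le h^*t$, where $h$ preserves labels and $t$ is as in that proposition.

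If $\gamma\in\mathcal S$, the labels in its domain are distinct, so $h$ is injective. Since $t$ is tame, Lemma 1(d) shows that $\gamma$ is tame.

Now let $2\le n<\omega$, and let $\gamma\in\Gamma(K)$ belong to $\mathcal S$. Apply the same observation to the section $\hat\gamma$ of Lemma 5(c). Proposition 6 gives
$$\hat\gamma\le h^*t\le h^*\lambda^*\tau=\lambda^*(\tau|K).$$
So $\gamma$ is capped.

**Sufficiency for $n\ge2$.** Assume the relevant condition, and let $f$ be a normal unifier. By Lemma 5(a) or (b), $f(1)\le\lambda^*\tau$ for some $\tau\in\mathcal S$. Lemma 4 gives $f\preceq e_\tau$.

The only label-preserving maps between subsets of $W$ are inclusions. So Lemma 4 also gives
$$e_\sigma\preceq e_\tau\iff\sigma\trianglelefteq\tau\qquad(\sigma,\tau\in\mathcal S).$$
Hence $\{e_\tau:\tau\in\max\mathcal S\}$ is a minimal complete set.

**Sufficiency for $n=1$.** Here all faces are singletons. Let $J$ be the disjoint union of the domains of all $\sigma\in\mathcal S$, with one copy for each $\sigma$. These sections combine into a section $\tau$ on $J$. Since ${\downarrow}\tau=\prod_\sigma{\downarrow}\sigma$, it is tame.

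Let $f:L\to\Gamma(I)$ be normal. Each $i\in I$ lies in the image of a transversal $\rho$, and $\rho^*f(1)\in\mathcal S$. So there is $h(i)\in J$ with the same label as $i$ and with $\tau_{\{hi\}}=f(1)_{\{i\}}$. By Lemma 4, $f\preceq e_\tau$. The type is therefore $1$.

**Effectivity.** The posets $D_k$ allow us to compute $C[\bar x]$, and hence $\pi:X\to P$ and the finite set $\mathcal S$. The conditions are finite checks. Lemma 2 converts each $e_\tau$ into a substitution. ∎

## 7. Proof of Theorem B

### Finite $n$

A failure of tameness involves only one face $T$ and its subfaces. Either $F_T(\tau)$ is not a lattice, or the componentwise meet of two sections violates the condition for some $R\subseteq T$. By Lemma 1(c), the failure persists on restriction to any covering subset containing $T$. The same holds for a failure to be capped, because $U_T(\gamma)$ depends only on the components at subfaces of $T$.

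A face can be enlarged to a covering subset by adding at most $|M|$ points. So in Theorem A it suffices to test the sections on sets of at most $n+|M|$ germs.

For fixed $n$ and $P$, such sections, their germs, and the elements of the sets $\Phi_T$ are tuples of points of $X$ of bounded length. Their definitions, and the two conditions, are first-order in $\le$ and the unary predicates $\pi^{-1}(c)$ for $c\in P$. This proves part 1.

### Membership in NP

Let $n=\omega$ and let $P$ be a point. By Theorem A, nullarity means that some $\tau\in\mathcal S$ is not tame. A section on $K$ takes $2^{|K|}-1$ distinct values in $X$, so it has polynomial size. Guess $\tau$, and process the faces in order of size.

Suppose $F_R(\tau)$ has a least element $\beta_R$ for every proper subface $R$ of $T$. These least elements are monotone in $R$. Lemma 1(a) then gives
$$F_T(\tau)=\{x\le\tau_T:\mu(x)=T\text{ and }\beta_R\le x\text{ for all faces }R\subsetneq T\}.$$
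So in polynomial time we either find a set $F_T(\tau)$ that is not a lattice, and accept, or compute all these lattices. In the second case, guess two sections below $\tau$ and accept if their componentwise meet is not a section.

### NP-hardness

We reduce from graph 3-colourability. Let $G$ be a simple graph on $\{1,\dots,N\}$, and put $r=\max(2,\lceil\log_2N\rceil)$. Let $K=K_1\sqcup K_2$ with $|K_1|=|K_2|=2r$. Since $\binom{2r}{r}\ge N$, we can choose distinct $r$-element sets $A_1,\dots,A_N\subseteq K_1$ and $B_1,\dots,B_N\subseteq K_2$.

For $T\subseteq K$, let $\mathcal F(T)$ be the family of chosen sets contained in $T$. Call a 3-colouring of $\mathcal F(T)$ *valid* if, whenever $A_i,B_j\in\mathcal F(T)$, their colours are equal if $i=j$ and different if $ij$ is an edge. Then $\mathcal F(K)$ has a valid colouring exactly when $G$ is 3-colourable.

For each nonempty $T\subsetneq K$, put the following points into $X$:

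- if $|\mathcal F(T)|\le2$, a point $(T,\chi)$ for each valid colouring $\chi$ of $\mathcal F(T)$;
- if $|\mathcal F(T)|\ge3$, a single point $(T,*)$.

Put $(T,\chi)\le(T',\chi')$ if $T\subseteq T'$ and either $\chi'=*$ or $\chi'$ is a colouring extending $\chi$. Above all these points, place a copy $Y$ of the six-element non-lattice $0<a,b<c,d<1$.

The poset $X$ has $O(N^4)$ points and can be built in polynomial time. Like every finite poset, it is the dual of an elementary problem. Its minimal points are the $(\{k\},\emptyset)$, which we identify with the elements of $K$. Then $\mu(T,\chi)=T$, and $\mu(y)=K$ for $y\in Y$.

Outside $Y$, distinct points with the same $\mu$-set are incomparable. So a section $\tau$ on a proper subset of $K$ has ${\downarrow}\tau=\{\tau\}$ and is tame.

If there is a section on $K$, change its value at $K$ to the top of $Y$. The resulting section $\tau$ has $F_K(\tau)=Y$, so it is not tame. Hence $X$ is nullary if and only if there is a section on $K$.

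A valid colouring of $\mathcal F(K)$ gives such a section: take its restrictions where $|\mathcal F(T)|\le 2$, take $*$ on the other proper subsets, and take the top of $Y$ at $K$.

Conversely, a section on $K$ colours each chosen set by its value at that set. Since $\mathcal F(A_i\cup B_j)=\{A_i,B_j\}$, monotonicity at the faces $A_i\cup B_j$ makes this colouring valid.

Thus $X$ is nullary if and only if $G$ is 3-colourable. ∎
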